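\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Quest}[Th]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Example}[Th]{Example}

\newcommand{\gem}{\geqslant}
\newcommand{\lem}{\leqslant}
\newcommand{\WT}{\widetilde}
\newcommand{\OL}{\overline}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\MA}{\mathbb{A}}
\newcommand{\MC}{\mathbb{C}}
\newcommand{\MP}{\mathbb{P}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\MZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}

\title[Families of icosahedral subgroups of the Cremona group]{Families of icosahedral subgroups of the Cremona group: a short proof of superrigidity}
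\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krylov constructed families of pairwise non-conjugate embeddings of $\CA_5$ into $\Cr_3(\MC)$ from equivariantly superrigid quadric fibrations.
I give a short proof of the superrigidity theorem, and hence of the existence of these families.
After a base change and a rescaling of coordinates, a single application of inversion of adjunction controls every divisor centered in a fiber.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Cr_n$ denote the \emph{Cremona group}, which consists of the birational self-maps of $\MP^n$.
The finite simple non-abelian groups that occur in $\Cr_3$ were listed by Prokhorov \cite{Pr12}.
Much less is known about their conjugacy classes, and one of the first things to ask is the following.

\begin{Quest}
Can the conjugacy class of a finite simple non-abelian subgroup of $\Cr_n$ vary continuously?
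\end{Quest}

In the plane it cannot \cite{DI09}.
Krylov showed that in dimension three it can.

\begin{Th}[{\cite[Theorem~1.3]{Kr20}}] \label{Th-families}
Let $n \gem 2$.
The group $\CA_5$ has pairwise non-conjugate embeddings into $\Cr_3$ forming a family of dimension $2n-3$.
\end{Th}

He deduced this from a stronger result, Theorem \ref{Th-rigid} below.
The purpose of this paper is to give a short proof of both.

\subsection{$G\MQ$-Mori fiber spaces}
A faithful action of a finite group $G$ on a rational threefold gives an embedding $G \hookrightarrow \Cr_3$.
Two such embeddings are conjugate exactly when the threefolds are equivariantly birational.

\begin{Def}
A \emph{$G\MQ$-Mori fiber space} is an equivariant surjective morphism $\pi_Y \colon Y \to Z$ of normal projective $G$-varieties, with connected fibers of positive dimension, such that
\begin{itemize}
\item $G$ acts faithfully on $Y$, and $Y$ has terminal singularities;
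\item every invariant Weil divisor on $Y$ is $\MQ$-Cartier;
\item $-K_Y$ is ample over $Z$, and $\rho^G(Y/Z)=1$.
\end{itemize}
\end{Def}

\begin{Example}[{\cite[Example~1.7]{Kr20}}] \label{Ex}
Let $\CA_5$ act on the variables $x,y,z$ through an irreducible representation $W_3$, preserving the form $xz-y^2$.
Consider the $\MP^3$-bundle over $\MP^1_{u,v}$ with the bigraded coordinates
\[
\begin{pmatrix}
u & v & x & y & z & w \\
0 & 0 & 1 & 1 & 1 & 1 \\
1 & 1 & 0 & 0 & 0 & -n
\end{pmatrix}.
\]
For a binary form $a_{2n}$ of degree $2n>0$, let $X_n$ be the hypersurface
\[
xz-y^2 = a_{2n}(u,v)\,w^2 .
\]
It is smooth exactly when the roots of $a_{2n}$ are distinct, and I always assume this.
The projection $\pi \colon X_n \to \MP^1$ is an $\CA_5\MQ$-Mori fiber space with trivial action on the base.
Solving the equation for $z$ shows that $X_n$ is rational.
The other three-dimensional irreducible representation $W_3'$ gives, in the same way, an $\CA_5$-variety $X_n'$.
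\end{Example}

\begin{Def}
A $G\MQ$-Mori fiber space $\pi \colon X \to \MP^1$ is \emph{$G$-equivariantly birationally superrigid} if every equivariant birational map $\chi \colon X \dashrightarrow Y$ to a $G\MQ$-Mori fiber space $\pi_Y \colon Y \to Z$ is \emph{square}.
This means that $\pi_Y \circ \chi = g \circ \pi$ for a birational map $g \colon \MP^1 \to Z$, and that $\chi$ is an isomorphism on the generic fibers.
\end{Def}

\begin{Th}[{\cite[Theorem~1.11]{Kr20}}] \label{Th-rigid}
For $n \gem 2$, all smooth fibrations $X_n/\MP^1$ and $X_n'/\MP^1$ are $\CA_5$-equivariantly birationally superrigid.
\end{Th}

\begin{Cor} \label{Cor-classes}
The varieties of Example \ref{Ex} with $n \gem 2$ have the following properties.
\begin{enumerate}
\item None of them is equivariantly birational to $\MP^2 \times \MP^1$ or $S_5 \times \MP^1$, where $S_5$ is the quintic del Pezzo surface and $\CA_5$ acts on the first factor.
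\item Two of them are equivariantly birational if and only if they are equivariantly isomorphic. This happens if and only if they are built from the same representation and their binary forms have projectively equivalent sets of roots.
\item For fixed $n$, the conjugacy classes of the embeddings $\CA_5 \hookrightarrow \Cr_3$ given by the varieties $X_n$ correspond bijectively to the sets of $2n$ points of $\MP^1$ modulo $\operatorname{PGL}_2(\MC)$.
\end{enumerate}
\end{Cor}

\subsection{The method and earlier work}
The proof in \cite{Kr20} sorts the maximal singularities by their centers.
It untwists invariant conics by Sarkisov links, treats the resulting $cA_1$-points with Kawakita's classification of divisorial contractions, and studies curves through orbits of points.
It ends with supermaximal singularities and two estimates along a tower of blow ups.\footnote{That last step uses the class $K_{X_n}^2$. In the arXiv version of \cite{Kr20}, Corollary~3.2(6) gives it as $8s+(24-8n)f$, whereas parts (1), (2) and (5) of the same corollary yield $8s+16f$. This affects the degree bound used there. The present proof does not involve $K_{X_n}^2$.}
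Here all of this is replaced by Lemma \ref{Lem-quadric} and Proposition \ref{Prop-vertical}, in which no cases are distinguished.
No result of \cite{Kr20} is used. In particular, I do not need or reprove its classification of $\CA_5\MQ$-del Pezzo fibrations.

Controlling a fibration by inversion of adjunction on its fibers is a known idea; see Cheltsov \cite[Theorem~1.5]{Ch09} and Pukhlikov \cite{Pu15}.
It works when the fibers have global log canonical threshold at least $1$.
This fails for $X_n$, even equivariantly, since twice the invariant conic is an anticanonical divisor of a fiber.
The new point is that a given divisor can always be moved away from this conic, and from the vertex of a singular fiber, at a cost that can be read off from one coefficient of a polynomial.
The move is a fractional version of the elementary links of \cite[Lemma~3.3]{Kr20}, which also appear in the study of the $\operatorname{PGL}_2$-equivariant geometry of the same threefolds \cite{BFT}.

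The remaining ingredients are standard.
These are the base change which makes a component of a fiber reduced (compare \cite{LX14}), the comparison of non-klt loci with orbit lengths (compare \cite{CS14}), and the Noether--Fano method \cite{Co95}.

Section \ref{Sec-rigid} contains the complete proof of the statements above.
Section \ref{Sec-Jac} is an independent complement, for a reader who needs only Theorem \ref{Th-families}.

\subsection*{Notations and conventions}
The ground field is $\MC$, and from now on $G=\CA_5$.
Let $E$ be a prime divisor over a smooth variety $X$, and let $\Theta$ be a $\MQ$-divisor, not necessarily effective, or a multiple of a linear system.
The discrepancy of $E$ is $a(E,X,\Theta)=a(E,X)-\ord_E \Theta$, so that log canonical pairs have discrepancies $\gem -1$.
A divisor over $X_n$ is \emph{vertical} if its center lies in a fiber of $\pi$, and \emph{horizontal} otherwise.

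\section{Rigidity results} \label{Sec-rigid}

I begin with a lemma on invariant curves on a quadric.
It gives a bound for the discrepancies of vertical divisors, and the Noether--Fano method turns this bound into Theorem \ref{Th-rigid}.
Two general theorems of Shokurov and Koll\'ar are used.

\begin{itemize}
\item \emph{Connectedness} \cite[Theorem~17.4]{Ko92}.
If $\Theta$ is an effective $\MQ$-divisor on a normal projective variety $Q$ and $-(K_Q+\Theta)$ is ample, then the non-klt locus of $(Q,\Theta)$ is connected.
\item \emph{Inversion of adjunction} \cite[Theorem~5.50]{KM98}.
Let $F$ be a smooth prime divisor on a smooth variety $U$, and let $\Theta$ be an effective $\MQ$-divisor not containing $F$.
If $(F,\Theta|_F)$ is log canonical, then $(U,F+\Theta)$ is log canonical near $F$.
\end{itemize}

\subsection{The geometry of $X_n$}
Let $X$ be $X_n$ or $X_n'$.
Every fiber of $\pi$ is a quadric
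\[
Q_c=(xz-y^2=cw^2)\subset \MP^3, \qquad c\in\MC .
\]
Write $\Delta$ for the conic $Q_c\cap (w=0)$ and $O$ for the point $(0:0:0:1)$.
This point is the vertex of $Q_0$ and the only $G$-fixed point of $\MP^3$.
Stabilizers of points of $\Delta\cong\MP^1$ are cyclic, so every orbit on $\Delta$ has at least $12$ points.
The same holds on a smooth $Q_c$, since projection along either ruling is an equivariant map $Q_c\to\Delta$.

Let $H$ be the class of $(x=0)$ on $X$, let $F$ be the class of a fiber, and let $S\cong\Delta\times\MP^1$ be the surface $(w=0)$.
All fibers are integral, and the monodromy exchanges the two rulings because $a_{2n}$ is not a square.
Together with adjunction, this gives
\[
\Pic X=\MZ H\oplus\MZ F, \qquad K_X\sim -2H+(n-2)F .
\]

Call a polynomial \emph{standard} if none of its monomials is divisible by $xz$.
For every $c$, the standard monomials of degree $d$ in $x,y,z,w$ form a basis of $H^0(Q_c,\CO(d))$.
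Hence they split $\pi_*\CO_X(dH)$ into line bundles, and each member of $|dH+eF|$ is cut out by a standard polynomial of bidegree $(d,e)$.

\begin{Lemma} \label{Lem-quadric}
Let $c\in\MC$ and $d>0$, and let $C\in|\CO_{Q_c}(d)|$ be $G$-invariant.
Then $(Q_c,\frac2d C)$ is log canonical outside $\Delta\cup\{O\}$.
\end{Lemma}

\begin{proof}
Otherwise there are a point $P\notin\Delta\cup\{O\}$ and a positive rational number $\theta<2/d$ such that $(Q_c,\theta C)$ is not klt at $P$.
Since $-(K_{Q_c}+\theta C)$ is ample, the non-klt locus is connected.
It contains the orbit of $P$, which has more than one point, so it contains a curve through $P$.
Let $\Gamma$ be the union of the translates of this curve.
Its components differ from $\Delta$ and have coefficient at least $1$ in $\theta C$, so $\deg\Gamma\lem 2d\theta<4$.
Thus the plane $w=0$ meets $\Gamma$ in a non-empty invariant set of at most three points of $\Delta$, which is impossible.
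\end{proof}

\subsection{Vertical divisors}
The next proposition is the main step.

\begin{Prop} \label{Prop-vertical}
Let $D\in|dH+eF|$, $d>0$, be a $G$-invariant divisor not containing $S$.
Then there is an effective divisor $B\in|eF|$ such that
\[
a\big(E,X,\tfrac2d(D-B)\big)\gem 0
\]
for every vertical prime divisor $E$ over $X$.
\end{Prop}

\begin{proof}
Since $D$ does not contain $S$, some monomial of degree $d$ in $x,y,z$ occurs in the standard equation of $D$.
Its coefficient is a non-zero binary form $b(u,v)$ of degree $e$.
Put $B=(b=0)$ and $\lambda=2/d$.

Fix $E$ and let $\nu=\ord_E$.
After a linear change of $u,v$, the center of $E$ lies in the fiber $u=0$.
The chart $v=w=1$ of $X$ is the hypersurface $xz-y^2=\alpha(t)$ in $\MA^4$, where $t=u/v$ and $\alpha(t)=a_{2n}(t,1)$.
From now on $x,y,z,t$ are regarded as rational functions on $X$; the center of $E$ need not meet the chart.
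Let $f(t,x,y,z)$ be the dehomogenized standard equation of $D$, and put $\beta(t)=b(t,1)$.
The function $f$ is $G$-invariant, because $G$ has no non-trivial characters.
The residue form
\[
\omega=\frac{dt\wedge dx\wedge dy}{x}
\]
generates the canonical sheaf of the chart.
Over the affine $t$-line we therefore have $\dv\omega=-2S$ and $\dv(f/\beta)=D-B-dS$, that is, $\dv\omega+\lambda(D-B)=\lambda\dv(f/\beta)$.
Hence
\begin{equation} \label{eq-discrepancy}
a\big(E,X,\lambda(D-B)\big)=\nu(\omega)-\lambda\nu(f/\beta).
\end{equation}

\emph{Base change.}
Let $m=\nu(t)\gem1$, and adjoin to $\MC(X)=\MC(t,x,y)$ an element $s$ with $s^m=t$, on which $G$ acts trivially.
In the valuation ring of $\nu$, the element $t$ is a unit times the $m$-th power of a uniformizer.
So we have adjoined an $m$-th root of a unit, and the extension is \'etale over the generic point of $E$.
Choose a divisor above $E$ and denote its valuation again by $\nu$.
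The orders in \eqref{eq-discrepancy} do not change, and now $\nu(s)=1$.

\emph{Rescaling.}
Put
\[
k=-\min\{\nu(x),\nu(y),\nu(z)\}\in\MZ, \qquad (x',y',z')=s^k(x,y,z).
\]
The roots of $\alpha$ are simple, so
\begin{equation} \label{eq-k}
m\gem\nu(\alpha)=\nu(xz-y^2)\gem-2k .
\end{equation}
In particular $\gamma(s)=s^{2k}\alpha(s^m)$ is a polynomial.
The extended field is the function field of
\[
U=\big(x'z'-y'^2=\gamma(s)\big)\subset\MA^1_s\times(\MA^3\setminus\{0\}).
\]
This $G$-variety is smooth over $\MA^1_s$, and its fiber over $s=0$ is $U_0=Q_c\setminus(\Delta\cup\{O\})$, where $c=\gamma(0)$.
By the choice of $k$, the valuation $\nu$ has a center on $U$, and this center lies in $U_0$.

The canonical sheaf of $U$ is generated by $\omega'=ds\wedge dx'\wedge dy'/x'$.
Substitution gives
\[
\omega=m\,s^{m-1-k}\omega', \qquad f(s^m,s^{-k}x',s^{-k}y',s^{-k}z')=s^jh(s,x',y',z'),
\]
where $j\in\MZ$ and $h$ is a standard polynomial not divisible by $s$.
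One of the coefficients of $s^jh$, as a polynomial in $x',y',z'$, is $s^{-kd}\beta(s^m)$.
Therefore
\begin{equation} \label{eq-j}
j\lem\nu(\beta)-kd .
\end{equation}

\emph{Inversion of adjunction.}
The polynomial $h(0,x',y',z')$ is standard, non-zero, and of degree at most $d$.
Homogenized to degree $d$, it defines a divisor $C\in|\CO_{Q_c}(d)|$.
This divisor is invariant, since $h=s^{-j}f$ is an invariant function on $U$.
By Lemma \ref{Lem-quadric} and inversion of adjunction, the pair $(U,U_0+\lambda\dv h)$ is log canonical near $U_0$.
Thus $\nu(\omega')-\nu(s)-\lambda\nu(h)\gem-1$, that is, $\nu(\omega')\gem\lambda\nu(h)$.
Now \eqref{eq-discrepancy} and \eqref{eq-j} give
\[
a\big(E,X,\lambda(D-B)\big)\gem m-1-k-\lambda\big(j-\nu(\beta)\big)\gem m+k-1 .
\]
By \eqref{eq-k}, the integer $m+k$ is at least $m/2>0$, so the right-hand side is non-negative.
\end{proof}

\subsection{Noether--Fano method}
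Proposition \ref{Prop-vertical} says that the term $eF$ in the class of a linear system always pays for its vertical singularities.
This has the following consequence.

\begin{Cor} \label{Cor-effective}
Suppose $n\gem2$, and let $\CM\subset|dH+eF|$, $d>0$, be a $G$-invariant linear system without fixed components.
Let $\sigma\colon\WT X\to X$ be a birational morphism from a smooth projective variety, and let $\WT M$ be the proper transform of a general member of $\CM$.
Then $K_{\WT X}+\frac2d\WT M$ is $\MQ$-linearly equivalent to an effective divisor.
\end{Cor}

\begin{proof}
Choose a member of $\CM$ not containing $S$, and let $D$ be the sum of its $60$ translates.
Let $B\in|60eF|$ be given by Proposition \ref{Prop-vertical}, and put $\lambda=2/d$.
Then
\[
K_{\WT X}+\lambda\WT M\sim_\MQ(n-2)\sigma^*F+R, \qquad R=\frac{\lambda}{60}\sigma^*B+\sum_E a(E,X,\lambda\CM)E,
\]
where $E$ runs over the $\sigma$-exceptional prime divisors.
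It suffices to show that each such $E$ has a non-negative coefficient in $R$.
If $E$ is vertical, this coefficient is at least $a\big(E,X,\frac{\lambda}{60}(D-B)\big)\gem0$, because $\ord_ED\gem60\ord_E\CM$.

If $E$ is horizontal, the coefficient is a discrepancy of $(Q,\lambda\CM|_Q)$, where $Q$ is a general fiber.
The system $\CM|_Q$ is invariant and has no fixed components.
So its multiplicity $\mu$ at any point satisfies $12\mu^2\lem2d^2$, whence $\lambda\mu<1$.
The morphism $\sigma^{-1}(Q)\to Q$ is a sequence of blow ups of points, and multiplicities do not increase under them.
Hence these discrepancies are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-rigid}]
Let $\chi\colon X\dashrightarrow Y$ be an equivariant birational map to a $G\MQ$-Mori fiber space $\pi_Y\colon Y\to Z$.
Let $\sigma\colon\WT X\to X$ and $\tau\colon\WT X\to Y$ be an equivariant common resolution.
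Choose $N>0$ and an invariant ample divisor $A$ on $Z$ (zero if $Z$ is a point) such that $M_Y=-NK_Y+\pi_Y^*A$ is very ample.
Let $\CM\subset|dH+eF|$ be the proper transform of $|M_Y|$ on $X$.
Then $\WT M\sim\tau^*M_Y$, and $d>0$ because $\CM$ defines a birational map.

By Corollary \ref{Cor-effective}, the class $K_Y+\frac2dM_Y$ is effective.
Intersecting it with a curve in a fiber of $\pi_Y$ through a general point of $Y$, we get $d\lem2N$.

Since $Y$ is terminal,
\[
NK_{\WT X}+\WT M\sim_\MQ\tau^*\pi_Y^*A+\sum c_iE_i, \qquad c_i>0,
\]
where the $E_i$ are all the $\tau$-exceptional prime divisors.
Let $\ell$ be a general line of either ruling of a general fiber of $\pi$.
Then $\sigma$ is an isomorphism over a neighborhood of $\ell$, so we may view $\ell$ as a curve on $\WT X$.
Its intersection with a prime divisor of $\WT X$ is non-negative, and is zero exactly when the divisor is vertical or $\sigma$-exceptional.
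The left-hand side above has degree $d-2N\lem0$ on $\ell$.
Therefore
\begin{equation} \label{eq-zero}
\tau^*\pi_Y^*A\cdot\ell=0 \qquad\text{and}\qquad E_i\cdot\ell=0 \text{ for all } i .
\end{equation}
By the first equality, $\pi_Y\circ\tau$ contracts both rulings of a general fiber, hence the whole fiber.
Thus $\pi_Y\circ\chi=g\circ\pi$ for a surjective morphism $g\colon\MP^1\to Z$.
Its fibers are connected, since those of $\pi_Y\circ\tau$ are.

I claim that \emph{a prime divisor $E\subset\WT X$ which dominates $Z$ and satisfies $E\cdot\ell=0$ is $\tau$-exceptional}.
Let $\OL E$ be the sum of the translates of $E$.
The invariant divisor $\tau_*\OL E$ is $\MQ$-Cartier, and \eqref{eq-zero} gives $\tau_*\OL E\cdot\tau(\ell)=\OL E\cdot\ell=0$.
The curve $\tau(\ell)$ is contracted by $\pi_Y$ and $\rho^G(Y/Z)=1$, so $\tau_*\OL E$ is numerically trivial over $Z$.
An effective divisor with this property has no component dominating $Z$.
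This proves the claim.

Apply the claim to a general fiber of $\pi\circ\sigma$, which is not $\tau$-exceptional.
It shows that $Z$ is not a point, so $g$ is an isomorphism.
The claim now says that every horizontal $\sigma$-exceptional divisor is $\tau$-exceptional, and \eqref{eq-zero} gives the converse.
So the generic fibers of $\pi$ and $\pi_Y$ are normal projective surfaces obtained by contracting the same curves on the generic fiber of $\pi\circ\sigma$.
Hence $\chi$ is an isomorphism between them.
\end{proof}

\subsection{Conjugacy classes}

\begin{proof}[Proof of Corollary \ref{Cor-classes} and Theorem \ref{Th-families}]
By Theorem \ref{Th-rigid}, all the birational maps in question are square.
A square map identifies general fibers, which proves (1).

Consider a square map between two varieties of Example \ref{Ex}.
For a general fiber $Q$, the sheaf $\CO_Q(1)=\CO_Q(-\frac12K_Q)$ has a unique $G$-linearization.
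Its space of sections is the sum of a trivial representation and $W_3$ or $W_3'$, so the two varieties are built from the same representation.
The field of definition of a ruling of the generic fiber is $\MC\big(t,\sqrt{a_{2n}(t,1)}\big)$, which is branched over $\MP^1$ exactly at the roots of $a_{2n}$.
So the isomorphism of the bases matches the two sets of roots.
Conversely, if the representations agree and the sets of roots are equivalent, then a linear change of $u,v$ and a scaling of $w$ give an equivariant isomorphism.
This proves (2), and (3) follows because $X_n$ is rational.

Finally, take
\[
a_{2n}=uv(u-v)\prod_{i=1}^{2n-3}(u-p_iv), \qquad p_i\in\MC\setminus\{0,1\}\text{ distinct}.
\]
The identifications $\MC(X_n)=\MC(t,x,y)$ give a family of embeddings $\CA_5\hookrightarrow\Cr_3$ with the $2n-3$ parameters $p_i$.
By (3), its conjugacy classes are the orbits of a finite group acting on the parameter space, namely the group of permutations of the $2n$ roots.
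A small ball around a general point meets each orbit at most once.
This proves Theorem \ref{Th-families}.
\end{proof}

An automorphism of $\CA_5$ can at most exchange $X_n$ with $X_n'$, keeping $a_{2n}$ fixed.
So the images of these embeddings are also pairwise non-conjugate as subgroups.

\section{The intermediate Jacobian of $X_n$} \label{Sec-Jac}

For Theorem \ref{Th-families} alone, it is enough to know that the equivariant birational class of $X_n$ determines the roots of $a_{2n}$.
This can also be seen by the argument of Clemens and Griffiths \cite{CG72}, whose equivariant form has been developed in general by Kresch, Tanimoto and Tschinkel \cite{KTT}.
This route does not give superrigidity, and the intermediate Jacobian does not separate $X_n$ from $X_n'$.

I use three facts from \cite[\S3]{CG72} about the principally polarized intermediate Jacobians $J$ of smooth projective rational threefolds.
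Blowing up a point does not change $J$, and blowing up a smooth curve multiplies $J$ by the Jacobian of the curve.
Pull-back by a birational morphism embeds $J$ as a direct factor.
The indecomposable factors of a principally polarized abelian variety are uniquely determined subvarieties.

\begin{Prop}
Let $X$ and $Y$ be equivariantly birational varieties of Example \ref{Ex}, with binary forms of degree at least $4$.
Then the double covers $C_X$ and $C_Y$ of $\MP^1$ branched at the roots of these forms are isomorphic.
Hence the sets of roots are projectively equivalent.
\end{Prop}

\begin{proof}
The projection to the coordinates $x,y,w$ identifies the blow up of $X$ along the section $x=y=w=0$ with the blow up of a $\MP^2$-bundle over $\MP^1$ along the curve $x=y^2+a_{2n}w^2=0$.
Hence $J(X)\cong J(C_X)$, which is non-zero and indecomposable.
The group $G$ acts trivially on it, because the action on $X$ extends to the connected group $\operatorname{SO}_3(\MC)$.

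By equivariant resolution of indeterminacy \cite{RY02}, there is a sequence of blow ups $\WT Y\to Y$ with smooth invariant centers such that $\WT Y\to X$ is a morphism.
So $J(X)$ is one of the factors of $J(\WT Y)=J(C_Y)\times\prod J(\Gamma_i)$, where the $\Gamma_i$ are the irreducible curves blown up.
Suppose it is $J(\Gamma_i)$.
Then $\Gamma_i$ is invariant and has positive genus, and $G$ acts trivially on its Jacobian.
Thus $G$ acts on $\Gamma_i$ trivially or, in genus one, by translations.
Being perfect, $G$ fixes $\Gamma_i$ pointwise, and so acts faithfully on a normal plane to $\Gamma_i$.
But $\CA_5$ has no faithful two-dimensional representation.
Therefore $J(C_X)\cong J(C_Y)$, and $C_X\cong C_Y$ by the Torelli theorem.
\end{proof}

\end{document}
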